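\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\cinj}{\mathrm{C}^*_{\mathrm{inj}}}
\newcommand{\cred}{\mathrm{C}^*_{r}}
\newcommand{\gir}{\operatorname{girth}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[The maximal injective group $\ca$-algebra]{Small cancellation and the maximal injective group $\ca$-algebra}
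\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely generated group $G$ for which the canonical surjection
\[
\cinj(G) \longrightarrow \cred(G)
\]
from the maximal injective group $\ca$-algebra is not an isomorphism. This settles a problem of Buss, Echterhoff and Willett. We also prove that the full crossed product of the Furstenberg boundary of a discrete group is simple if and only if the group is both exact and $\ca$-simple. The example comes from a norm estimate for signed subgraphs in the Cayley graph of a graphical small cancellation group.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete group. The reduced crossed product by $G$ preserves equivariant inclusions of $\ca$-algebras, while the full crossed product usually does not. Buss, Echterhoff and Willett \cite{BEW1} showed that there is a largest crossed product $\rtimes_{\inj}$ which preserves inclusions. Applied to the trivial algebra $\bbC$, it produces a group $\ca$-algebra $\cinj(G)$, with canonical surjections
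\[
\ca(G) \longrightarrow \cinj(G) \longrightarrow \cred(G).
\]
Concretely, $\cinj(G)$ is the $\ca$-algebra generated by $G$ inside the \textit{full} crossed product $\ell^\infty(G)\rtimes G$, or equally inside $C(\partial_F G)\rtimes G$, where $\partial_F G$ is the Furstenberg boundary. The identity
\begin{equation}\label{problem}
\cinj(G) = \cred(G)
\end{equation}
holds when $G$ is exact, and also when $\ca(G)$ has the local lifting property \cite{BEW1}. Whether it holds for every group was left open in \cite{BEW1}. In the language of representations, the problem asks whether the unitary part of a covariant representation of $C(\partial_F G)$ must be weakly contained in the regular representation.

Our main goal is to answer this in the negative. In Theorem~\ref{main} we exhibit a finitely generated group $G$ and a selfadjoint element $T$ of its group ring with
\[
\|T\|_r \le 4\sqrt{17} < 18 \le \|T\|_{\inj}.
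\]
It follows that (\ref{problem}) fails for every group containing $G$. For all these groups the full and reduced crossed products differ for \textit{every} action on a non-zero unital $\ca$-algebra, and Fell's absorption principle fails in the maximal tensor product (Corollary~\ref{consequences}).

The closest earlier results allow coefficients. It was shown in \cite{BEW1} that the functors $\rtimes_{\inj}$ and $\rtimes_r$ differ for certain non-exact groups. Very recently Fu, Li and Zhang \cite{FLZ} proved that they differ for all non-exact discrete groups, and that a bounded geometry space has property A precisely when its maximal and reduced Roe algebras agree; see also Deng and Tian \cite{DT}. These theorems separate the two norms on $\ell^\infty(G)\rtimes G$, where arbitrary bounded functions may be used as coefficients. They do not decide (\ref{problem}), which permits only scalars.

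Our group is a lamplighter $(\bbZ/2)\wr \Gamma$, where $\Gamma$ is a small cancellation group of the kind constructed by Osajda \cite{Os}. The lamps place some coefficient functions inside the group ring, a device familiar from the spectral theory of lamplighter groups \cite{LNW}. The price is that the reduced norm then involves \textit{all} configurations of lamps. We therefore need an estimate that is uniform over all subgraphs of degree at most $18$ in the Cayley graph of $\Gamma$. This is Theorem~\ref{signed}. We obtain it by writing the signings of Marcus, Spielman and Srivastava \cite{MSS} into the generators of $\Gamma$, and by splitting the Cayley graph into a tree and disjoint parts of relators. The injective norm does not detect the signs, because they can be removed on any part of a relator that is small compared with its girth. The passage from graphs of large girth to trees is well known in the study of maximal Roe algebras \cite{WY}.

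In the last section we turn from the group algebra to the whole crossed product $C(\partial_F G)\rtimes G$. For exact groups, Matsumura \cite{Mat} proved that an action on a compact space is amenable as soon as its full and reduced crossed products agree; see also \cite{BEW2}. With the help of \cite{FLZ} we remove the exactness assumption for topologically free actions on extremally disconnected spaces (Theorem~\ref{stonean}). This determines exactly when $C(\partial_F G)\rtimes G$ is simple (Corollary~\ref{simple}), complementing the theorem of Kalantar and Kennedy \cite{KK} for the reduced crossed product.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Small cancellation groups and their signed Cayley graphs}

A \textit{labelling} of a graph by a finite set $S$ gives each edge an orientation and a letter from $S$. Every path then spells a word in $S^{\pm} = S\sqcup S^{-1}$. The labelling is \textit{reduced} if non-backtracking paths spell freely reduced words. Let $\Theta = \bigsqcup_n \Theta_n$ be a disjoint union of finite connected graphs, each containing a cycle.

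\begin{definition}\label{sc}
A labelling of $\Theta$ has \textit{small cancellation} if it is reduced and, for every $n$, the word spelled by a non-backtracking path in $\Theta_n$ of length at least $\frac16\gir\Theta_n$ is spelled by no other path in $\Theta$.
\end{definition}

Such labellings are provided by a theorem of Osajda \cite{Os}: if the graphs $\Theta_n$ have uniformly bounded degree, the ratios $\diam \Theta_n/\gir\Theta_n$ are bounded, and
\begin{equation}\label{growth}
1<\lfloor \tfrac16 \gir\Theta_n\rfloor < \lfloor \tfrac16 \gir\Theta_{n+1}\rfloor \quad \text{for all } n,
\end{equation}
then $\Theta$ has a small cancellation labelling by a finite set.

Fix a small cancellation labelling of $\Theta$ by $S$. Let $\Gamma$ be the group generated by $S$, subject to the relations spelled by the closed paths of $\Theta$. Its Cayley graph has an edge labelled $s$ from $x$ to $xs$, for $x\in\Gamma$ and $s\in S$. We write $|x|$ for word length and $d(x,y)=|x^{-1}y|$.

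Definition~\ref{sc} implies the graphical $Gr'(\frac16)$ condition, so the following facts are available. All three can be found in \cite[Section 2]{GS}.

\begin{itemize}
\item[(F1)] Every label preserving map from $\Theta_n$ to the Cayley graph is an isometric embedding with convex image. We call these images \textit{relators}.

\item[(F2)] Every closed path in the Cayley graph bounds a van Kampen diagram in which the boundary word of each face is spelled by a simple closed path in $\Theta$, and each interior arc is a piece. In particular, the word on an interior arc is spelled by two different paths in $\Theta$.

\item[(F3)] (Strebel's theorem.) Consider a disc diagram whose boundary is divided into two reduced paths, called the sides. Suppose that each interior face has at least seven arcs, and that each face with exactly one exterior arc, lying within one side, has at least four interior arcs. Then the diagram is a single face or a ladder. In a ladder, each of the two corners lies inside the exterior arc of an end face, and each end face is bounded by one exterior arc and one interior arc.
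\end{itemize}

We need them only through the next lemma, which is standard.

\begin{lemma}\label{bigon}
Let $\Gamma$ be defined by a small cancellation labelling of $\Theta$.
\begin{itemize}
\item[(i)] If two relators $P$ and $Q$ contain a common geodesic of length at least $\frac16\min(\gir P,\gir Q)$, then $P=Q$.
\item[(ii)] Let $\alpha$ and $\beta$ be distinct geodesics from $y$ to $v$ that meet only at their endpoints. Then some relator $Q$ contains initial segments of both $\alpha$ and $\beta$ of length greater than $\frac13\gir Q$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Pull the geodesic back to $\Theta$ under the two embeddings. We get two paths that spell the same word, and by Definition~\ref{sc} they coincide. The embeddings therefore have the same domain and agree at a vertex. Since they preserve labels, they are equal.

(ii) Choose a diagram for $\alpha\beta^{-1}$ as in (F2). It is a disc, because the closed path is simple. An interior arc is shorter than one sixth of the boundary of any face that contains it. An exterior arc lying within one side is a geodesic, so it makes up at most half of the boundary of its face. Hence (F3) applies.

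The face at the corner $y$ is thus bounded by an initial segment $\alpha_1$ of $\alpha$, an initial segment $\beta_1$ of $\beta$, and at most one interior arc. Let $r \ge 0$ be the length of that arc. The boundary of the face is mapped into a relator $Q$, and
\[
r<\tfrac16\gir Q, \qquad |\alpha_1|+|\beta_1|+r\ge \gir Q .
\]
Since $\beta_1$ is a geodesic, $|\beta_1|\le|\alpha_1|+r$. Therefore
\[
|\alpha_1|\ge \tfrac12\gir Q-r>\tfrac13\gir Q.
\]
The same argument applies to $\beta_1$.
\end{proof}

Each vertex of $\Gamma$ lies on infinitely many relators. The next lemma shows that, once a spanning tree is set aside, at most one of them matters.

\begin{lemma}\label{split}
Let $\Gamma$ be defined by a small cancellation labelling of $\Theta$, and assume that each $\Theta_n$ is bipartite with girth at least $6$. Then there are a spanning tree $\T$ of the Cayley graph and pairwise disjoint sets of vertices $V_Q\subseteq Q$, indexed by the relators, such that every edge outside $\T$ has both of its endpoints in one of the sets $V_Q$.
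\end{lemma}

\begin{proof}
All relations have even length, so the word lengths of adjacent vertices differ by exactly one. For each $x\ne e$ choose an edge joining $x$ to a vertex of length $|x|-1$. These edges form a spanning tree $\T$, and the path $\gamma_x$ in $\T$ from $x$ to $e$ is a geodesic of the Cayley graph.

Let $V_Q$ consist of those $x$ for which $Q$ contains an initial segment of $\gamma_x$ of length at least $\frac16\gir Q$. By Lemma~\ref{bigon}(i) these sets are pairwise disjoint.

Consider an edge outside $\T$, with endpoints $x$ and $y$ named so that $|y|=|x|+1$. There are two geodesics from $y$ to $e$ with different first edges: $\gamma_y$, and the given edge followed by $\gamma_x$. Cut both at their first common vertex after $y$ and apply Lemma~\ref{bigon}(ii). We obtain a relator $Q$ that contains an initial segment of $\gamma_y$ of length greater than $\frac13\gir Q$, and an initial segment of $\gamma_x$ of length greater than $\frac13\gir Q-1\ge\frac16\gir Q$. Thus $x,y\in V_Q$.
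\end{proof}

Let $\rho$ be the right regular representation of $\Gamma$, so that $(\rho(g)\xi)(x)=\xi(xg)$. For $Y\subseteq \Gamma$, let $P_Y$ be the projection of $\ell^2(\Gamma)$ onto $\ell^2(Y)$. Given $\sigma\colon S\to\{\pm1\}$, put $\sigma(s^{-1})=\sigma(s)$ and
\[
A_\sigma=\sum_{s\in S^{\pm}}\sigma(s)\rho(s).
\]
This is the adjacency operator of the Cayley graph in which every edge labelled $s$ carries the sign $\sigma(s)$.

The following estimate is the technical core of the paper.

\begin{theorem}\label{signed}
There are a group $\Gamma$ with a finite generating set $S$ and a function $\sigma\colon S\to\{\pm1\}$ with the following properties.
\begin{itemize}
\item[(i)] The Cayley graph of $\Gamma$ contains finite, convex, $18$-regular subgraphs $\Theta_n$, $n\in\bbN$, whose girths tend to infinity.
\item[(ii)] If $Y\subseteq\Gamma$ spans a subgraph in which all degrees are at most $18$, then
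\[
\|P_YA_\sigma P_Y\|\le 4\sqrt{17}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
We start with the bipartite Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{LPS} for the prime $17$. These are connected $18$-regular graphs of unbounded size, whose girth and diameter are both comparable to the logarithm of the number of vertices. Choose a subsequence $\Theta_n$ satisfying (\ref{growth}). By Osajda's theorem, $\Theta=\bigsqcup_n\Theta_n$ has a small cancellation labelling by a finite set $S_0$.

Marcus, Spielman and Srivastava \cite{MSS} proved that the edges of any finite $k$-regular graph can be given signs so that all eigenvalues of the signed adjacency matrix are at most $2\sqrt{k-1}$. For a bipartite graph the spectrum of that matrix is symmetric about $0$. Hence each $\Theta_n$ has a signing whose adjacency matrix has norm at most $2\sqrt{17}$.

Put $S=S_0\times\{\pm1\}$ and relabel each edge of $\Theta$ by the pair consisting of its old label and its sign. Two paths that spell the same new word also spell the same old word, and the new labelling is still reduced. It therefore has small cancellation. Let $\Gamma$ be the group it defines and let $\sigma\colon S\to\{\pm1\}$ be the second coordinate. Property (i) follows from (F1), once we identify each $\Theta_n$ with one of its images.

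Every edge of the Cayley graph with both endpoints in a relator $Q$ belongs to $Q$, by convexity. So $P_QA_\sigma P_Q$ is a copy of one of the signed adjacency matrices chosen above, and
\begin{equation}\label{relatornorm}
\|P_QA_\sigma P_Q\|\le2\sqrt{17}\quad\text{for every relator } Q .
\end{equation}

Now let $Y$ be as in (ii), and take $\T$ and the sets $V_Q$ from Lemma~\ref{split}. Write
\[
P_YA_\sigma P_Y=A_0+A_1,\qquad A_1=\bigoplus_Q P_{Y\cap V_Q}A_\sigma P_{Y\cap V_Q}.
\]
The sets $V_Q$ are disjoint, so (\ref{relatornorm}) gives $\|A_1\|\le2\sqrt{17}$. Every edge that contributes to $A_0$ lies in $\T$. Hence $A_0$ is a signed adjacency operator of a forest with degrees at most $18$. Dropping the signs does not decrease its norm, and each component of the forest embeds in the $18$-regular tree, whose adjacency operator has norm $2\sqrt{17}$. Thus $\|A_0\|\le2\sqrt{17}$, which proves (ii).
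\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The injective group algebra of a lamplighter group}

Let $G$ be a discrete group. By a \textit{unital $G$-algebra} we mean a non-zero unital $\ca$-algebra $\B$ with an action of $G$. We write $\B\rtimes G$ for the full crossed product, $\B\rtimes_rG$ for the reduced one, and $u_g$ for the canonical unitaries. For $a$ in the group ring $\bbC G$, let $\|a\|_{\B}$ be its norm in $\B\rtimes G$ and $\|a\|_r$ its norm in $\cred(G)$. Since $\cred(G)\subseteq \B\rtimes_rG$, we always have $\|a\|_r\le\|a\|_{\B}$.

\begin{definition}[\cite{BEW1}]
The \textit{maximal injective group $\ca$-algebra} $\cinj(G)$ is the completion of $\bbC G$ in the norm
\[
\|a\|_{\inj}=\inf\{\|a\|_{\B} : \B \text{ a unital $G$-algebra}\}.
\]
\end{definition}

We use two standard properties of full crossed products; see \cite[Section 4.1]{BO} for background. First, an equivariant unital completely positive map $\Phi\colon\B\to\A$ induces a unital completely positive map $\B\rtimes G\to\A\rtimes G$ with $bu_g\mapsto\Phi(b)u_g$. The existence of such a map therefore gives
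\begin{equation}\label{ucp}
\|a\|_{\A}\le\|a\|_{\B},\qquad a\in\bbC G.
\end{equation}
Second, if $G_0$ is a subgroup of $G$, then $\B\rtimes G_0\to\B\rtimes G$ is injective, as one sees by inducing covariant representations.

By (\ref{ucp}) the infimum in the definition is attained at every $G$-injective algebra, for instance at $\ell^\infty(G)$ and at $C(\partial_FG)$. In \cite{BEW1} non-unital equivariant embeddings of $\bbC$ are also allowed. This gives the same norm, because compression by an invariant projection is an equivariant completely positive contraction.

Now take $\Gamma$, $S$, $\sigma$ and $\Theta_n\subseteq\Gamma$ from Theorem~\ref{signed}, and form the finitely generated group
\[
G=(\bbZ/2)\wr\Gamma=H\rtimes\Gamma,\qquad H=\bigoplus_{\Gamma}\bbZ/2 .
\]
For $g\in\Gamma$, let $t_g$ generate the copy of $\bbZ/2$ at $g$, and put $p_g=\frac12(1-u_{t_g})$. The $p_g$ are commuting projections, and $u_gp_hu_g^*=p_{gh}$ for $g,h\in\Gamma$. We identify the spectrum $\Omega$ of $\ca(H)$ with the space of all subsets of $\Gamma$, in such a way that $p_g(Z)=1$ if and only if $g\in Z$. Then $\cred(G)=C(\Omega)\rtimes_r\Gamma$.

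Let $q\in C(\Omega)$ be the characteristic function of
\[
\big\{Z\subseteq\Gamma \;:\; e\in Z, \text{ and } s\in Z \text{ for at most $18$ letters } s\in S^{\pm}\big\}.
\]
It depends on finitely many coordinates, so it belongs to $\bbC H$. Define the selfadjoint element
\begin{equation}\label{T}
T=q\Big(\sum_{s\in S^{\pm}}\sigma(s)u_s\Big)q\in\bbC G .
\end{equation}

The lower bound for $\|T\|_{\inj}$ will come from a state, which we construct first. Let $\D=\ell^\infty(\bbN\times\Gamma)$, with $\Gamma$ acting by $(g\cdot f)(n,x)=f(n,xg)$. Let $\chi\in\D$ be the characteristic function of $\{(n,x):x\in\Theta_n\}$.

\begin{lemma}\label{state}
There is a state $\varphi$ on $\D\rtimes\Gamma$ such that
\[
\varphi\Big(\sum_{s\in S^{\pm}}\sigma(s)\chi u_s\chi\Big)=18 .
\]
\end{lemma}

\begin{proof}
If $x,y\in\Theta_n$ and $d(x,y)<\frac12\gir\Theta_n$, there is a unique geodesic from $x$ to $y$, and it lies in $\Theta_n$. Let $\varepsilon_n(x,y)$ be the product of the signs of its edges. For all other pairs $x,y\in\Gamma$ put $\varepsilon_n(x,y)=0$.

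To a finite sum $a=\sum_gf_gu_g$ with $f_g\in\D$ we attach the matrices $a_n(x,y)=f_{x^{-1}y}(n,x)$, where $x,y\in\Gamma$. For each $n$, the map $a\mapsto a_n$ is a $*$-representation of the algebraic crossed product on $\ell^2(\Gamma)$. Fix a free ultrafilter $\U$ on $\bbN$ and set
\[
\varphi(a)=\lim_{n\to\U}\frac1{|\Theta_n|}\sum_{x,y\in\Theta_n}a_n(x,y)\,\varepsilon_n(x,y),
\]
where $|\Theta_n|$ is the number of vertices. The averages are bounded by $\sum_g\|f_g\|$, and $\varphi(1)=1$.

We claim that $\varphi(a^*a)\ge0$. Suppose that $f_g=0$ for $|g|>r$, and let $n$ be so large that $\gir\Theta_n>6r$. We have
\begin{equation}\label{expand}
\sum_{x,y\in\Theta_n}(a^*a)_n(x,y)\,\varepsilon_n(x,y)
=\sum_{z\in\Gamma}\ \sum_{x,y\in F_z}\overline{a_n(z,x)}\,a_n(z,y)\,\varepsilon_n(x,y),
\end{equation}
where $F_z=\{x\in\Theta_n:d(z,x)\le r\}$. Fix $z$ with $F_z\neq\emptyset$ and choose $x_0\in F_z$. For $x,y\in F_z$, the geodesic triangle with vertices $x_0,x,y$ is a closed path in $\Theta_n$ of length at most $6r$. It is shorter than the girth, so it crosses every edge an even number of times. Hence
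\[
\varepsilon_n(x,y)=\varepsilon_n(x_0,x)\,\varepsilon_n(x_0,y),
\]
and the inner sum in (\ref{expand}) equals $\big|\sum_{y\in F_z}a_n(z,y)\varepsilon_n(x_0,y)\big|^2$. This proves the claim.

The algebraic crossed product is spanned by unitaries, so the GNS representation of $\varphi$ acts by bounded operators. Thus $\varphi$ extends to a state on $\D\rtimes\Gamma$. Finally, for $a=\sum_s\sigma(s)\chi u_s\chi$ the matrix $a_n$ is the signed adjacency matrix of $\Theta_n$. Each of its non-zero entries agrees with the corresponding value of $\varepsilon_n$, and there are $18|\Theta_n|$ of them. Hence $\varphi(a)=18$.
\end{proof}

We can now prove the main result. As explained in the introduction, it sharpens the separation of $\rtimes_{\inj}$ from $\rtimes_r$ in \cite{BEW1, FLZ} by dispensing with coefficients altogether.

\begin{theorem}\label{main}
For the group $G=(\bbZ/2)\wr\Gamma$, the element $T$ defined in \textup{(\ref{T})} satisfies
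\[
\|T\|_r\le4\sqrt{17}<18\le\|T\|_{\inj}.
\]
In particular, the canonical surjection $\cinj(G)\to\cred(G)$ is not injective.
\end{theorem}

\begin{proof}
We begin with the reduced norm. For $Z\in\Omega$, let $\pi_Z$ be the regular representation of $C(\Omega)\rtimes_r\Gamma$ induced from evaluation at $Z$. It acts on $\ell^2(\Gamma)$ by
\[
(\pi_Z(f)\xi)(x)=f(x^{-1}Z)\xi(x),\qquad \pi_Z(u_g)=\rho(g).
\]
The direct sum of these representations is faithful. Now $\pi_Z(q)=P_Y$, where $Y$ is the set of points of $Z$ that have degree at most $18$ in the subgraph spanned by $Z$. So $\pi_Z(T)=P_YA_\sigma P_Y$, and Theorem~\ref{signed}(ii) gives $\|T\|_r\le4\sqrt{17}$.

For the injective norm, let $(\B,\beta)$ be any unital $G$-algebra. We must show that $\|T\|_{\B}\ge18$. Let $G$ act on $\D$ through its quotient $\Gamma$. Since $H$ is abelian, $\B$ has an $H$-invariant state $\tau$. Define a unital completely positive map
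\[
\Phi\colon\B\longrightarrow\D,\qquad \Phi(b)(n,x)=\tau(\beta_x(b)).
\]
It is $\Gamma$-equivariant by construction. For $h\in H$ we have
\[
\tau(\beta_x\beta_h(b))=\tau(\beta_{xhx^{-1}}\beta_x(b))=\tau(\beta_x(b)),
\]
because $H$ is normal. Thus $\Phi$ is $G$-equivariant, and $\|T\|_{\B}\ge\|T\|_{\D}$ by (\ref{ucp}).

Next, the assignments
\[
g\longmapsto u_g,\qquad t_g\longmapsto 1-2u_g\chi u_g^*\qquad(g\in\Gamma)
\]
respect the relations of the wreath product. They define a unitary representation of $G$ in $\D\rtimes\Gamma$. The image of $H$ lies in the commutative algebra $\D$, on which $H$ acts trivially. So this representation and the inclusion of $\D$ form a covariant pair, which integrates to a $*$-homomorphism
\[
\theta\colon\D\rtimes G\longrightarrow\D\rtimes\Gamma .
\]
For $f\in\bbC H$ we have $\theta(f)(n,x)=f(x^{-1}\Theta_n)$. Since $\Theta_n$ is convex and $18$-regular, it follows that $\theta(q)=\chi$. Hence $\theta(T)=\sum_s\sigma(s)\chi u_s\chi$, and Lemma~\ref{state} yields
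\[
\|T\|_{\B}\ge\|T\|_{\D}\ge\varphi(\theta(T))=18 .
\]
As $16\cdot17<18^2$, the proof is complete.
\end{proof}

\begin{remark}
It is essential that the signs are carried by the generators of $\Gamma$. If they were recorded by additional lamps, the reduced norm would involve every signing of $\Theta_n$, including the constant one, whose norm is $18$. In Theorem~\ref{main} the lamps only select a subgraph, and the group itself decides the signs on it. Refinements of small cancellation labellings are used for a different purpose in \cite{ZD}.
\end{remark}

The conclusion passes to all larger groups. The connection with the local lifting property in part (iii) below is due to Buss, Echterhoff and Willett \cite{BEW1}.

\begin{corollary}\label{consequences}
Let $K$ be a discrete group containing $G$, and let $\lambda$ be its regular representation.
\begin{itemize}
\item[(i)] The surjection $\cinj(K)\to\cred(K)$ is not injective.
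\item[(ii)] Every unital $K$-algebra $\B$ has a covariant representation whose unitary part is not weakly contained in $\lambda$. In particular, $\B\rtimes K\to\B\rtimes_rK$ is never injective.
\item[(iii)] The representation $k\mapsto\lambda(k)\otimes u_k$ of $K$ in $B(\ell^2(K))\otimes_{\max}\ca(K)$ is not weakly contained in $\lambda$. In particular, $\ca(K)$ does not have the local lifting property.
\end{itemize}
\end{corollary}

\begin{proof}
The inclusions $\B\rtimes G\subseteq\B\rtimes K$ and $\cred(G)\subseteq\cred(K)$ are isometric. So $T$ has norm at least $18$ in $\B\rtimes K$ and at most $4\sqrt{17}$ in $\cred(K)$. This proves (i) and (ii).

For (iii), let $K$ act on $\B=B(\ell^2(K))$ by $\operatorname{Ad}\lambda$. The action is inner, so there is an isomorphism $\B\rtimes K\simeq\B\otimes_{\max}\ca(K)$ carrying $u_k$ to $\lambda(k)\otimes u_k$. The first assertion now follows from (ii). By Fell's absorption principle, the same representation is weakly equivalent to $\lambda$ in the minimal tensor product. The two tensor norms therefore differ, and by Kirchberg's criterion \cite[Section 13.2]{BO} this means that $\ca(K)$ fails the local lifting property.
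\end{proof}

For example, $K$ may be the free product $G*\bbZ$, which is finitely generated and $\ca$-simple \cite{PS}. For this group $\cred(K)$ is simple, while the $\ca$-algebra generated by $K$ in $C(\partial_FK)\rtimes K$ is not. We do not obtain a characterization of the groups that satisfy (\ref{problem}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{More on full crossed products and the Furstenberg boundary}

In this section $G$ denotes an arbitrary discrete group. We show that, for topologically free actions on extremally disconnected spaces, the failure of exactness is always visible in the full crossed product.

Three known results will be used. A finitely generated group is exact if and only if its Cayley graph has property A \cite[Chapter 5]{BO}. A connected graph of bounded degree has property A if and only if it is \textit{uniformly locally amenable}: for each $\epsilon>0$ there is $k$ such that every non-empty finite subgraph $Y$ contains a non-empty set $F$ of at most $k$ vertices, joined to $Y\setminus F$ by at most $\epsilon|F|$ edges. The forward implication is from \cite{BNSWW}. It holds for every bounded geometry space, and so for every subspace of a Cayley graph. The converse is due to Elek \cite{El}. Finally, if a discrete metric space $Z$ of bounded geometry does not have property A, then the maximal $\ca$-norm on the $*$-algebra $\bbC_u[Z]$ of finite propagation operators on $\ell^2(Z)$ differs from the operator norm \cite{FLZ}; see also \cite{DT}.

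\begin{theorem}\label{stonean}
Let $G$ act topologically freely on a non-empty, extremally disconnected, compact Hausdorff space $X$. Then $C(X)\rtimes G=C(X)\rtimes_rG$ if and only if the action is amenable.
\end{theorem}

\begin{proof}
Amenability implies equality of the crossed products, and for exact $G$ the converse is Matsumura's theorem \cite{Mat}. So assume that $G$ is not exact. We show that the two norms differ. Some finitely generated subgroup of $G$ is not exact, and both norms restrict to the corresponding norms for a subgroup. We may therefore assume that $G$ is finitely generated, with Cayley graph of degree $\Delta$.

Write the action on the right, so that $(g\cdot f)(\omega)=f(\omega g)$. By Frol\'{\i}k's theorem \cite{Fr}, the fixed point set of a homeomorphism of $X$ is clopen. Hence the action is free.

By Elek's theorem there is $\epsilon>0$ with the following property: for every $k$, the Cayley graph has a finite connected subgraph $Y$ in which each set $F$ of at most $k$ vertices is joined to $Y\setminus F$ by at least $\epsilon|F|$ edges. Call such a subgraph \textit{$k$-expanding}. It has more than $k$ vertices, and its left translates are also $k$-expanding. Put $\delta=\epsilon/(4\Delta)$ and fix $\omega\in X$.

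We first place most of a sequence of such graphs on disjoint clopen towers. Suppose that subgraphs $Y_m$, integers $N_m, r_m$ and clopen sets $U_m$ have been chosen for $1\le m<n$. Choose an $n$-expanding subgraph $Y_n$ with $|Y_n|\ge N_m$ and $d(Y_n,Y_m)\ge n$ for all $m<n$. Let
\[
r_n=\max_{y\in Y_n}|y|,\qquad N_n=\lceil 2^n|Y_n|/\delta\rceil,\qquad
Z_n=\Big\{y\in Y_n:\omega y\notin\bigcup_{m<n}U_mY_m\Big\}.
\]
By freeness, $\omega$ has a clopen neighbourhood $U_n$ such that $U_n\cap U_ng=\emptyset$ whenever $0<|g|\le2(N_n+r_n)$. Shrinking $U_n$, we also arrange that $U_nZ_n$ misses $\bigcup_{m<n}U_mY_m$. The clopen sets $U_nz$, for $n\in\bbN$ and $z\in Z_n$, are then pairwise disjoint.

We claim that
\begin{equation}\label{few}
|Y_n\setminus Z_n|\le\delta|Y_n| .
\end{equation}
Indeed, fix $m<n$. If $y\in Y_n$ and $\omega y\in U_mY_m$, then $y\in hY_m$ for some $h\in G$ with $\omega h\in U_m$, and $d(h,y)\le r_m$. The balls of radius $N_m+r_m$ around the different elements $h$ that arise are disjoint. Each of them contains at least $N_m$ vertices of $Y_n$, because $Y_n$ is connected. So there are at most $|Y_m||Y_n|/N_m\le2^{-m}\delta|Y_n|$ such points $y$. Summing over $m$ gives (\ref{few}).

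The subspace $Z=\bigcup_nZ_n$ of $G$ does not have property A. Otherwise, repeated use of uniform local amenability would give a $k$ such that every $Z_n$ can be cut into parts of at most $k$ vertices by deleting at most $\epsilon|Z_n|/8$ edges. By (\ref{few}), $Y_n$ could then be cut into such parts by deleting at most $3\epsilon|Y_n|/8$ edges. For $n\ge k$ this is impossible, since at least $\epsilon|Y_n|/2$ deletions are needed in an $n$-expanding graph.

Hence there is $a\in\bbC_u[Z]$ with $\|a\|_{\max}>\|a\|$. For all large $n$ the subspace $\ell^2(Z_n)$ reduces $a$. The remaining summand of $a$ lies in a matrix algebra, where the two norms agree. Discarding it, we may assume that $a=\bigoplus_na_n$, with $a_n$ acting on $\ell^2(Z_n)$.

Regard $\bbC_u[Z]$ as the corner $p\,\bbC_u[G]\,p$, where $p=P_Z$ and $\bbC_u[G]$ is the algebraic crossed product of $\ell^\infty(G)$ by right translation. We note that the norm of $a$ in $\ell^\infty(G)\rtimes G$ is $\|a\|_{\max}$. To see this, let $b\in\bbC_u[G]$. The range of $bp$ is supported on a bounded neighbourhood of $Z$. The projection onto that neighbourhood is a finite sum $\sum_jv_jv_j^*$, where the $v_j=v_jp$ are partial translations. Therefore
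\[
pb^*bp=\sum_j(v_j^*bp)^*(v_j^*bp)
\]
is a sum of hermitian squares in $\bbC_u[Z]$. So each state $\psi$ of $\bbC_u[Z]$ extends to the state $b\mapsto\psi(pbp)$ of $\bbC_u[G]$, which proves the assertion.

We now transport $a$ to $X$. Let $W$ be the union of the sets $U_nz$, and let $X_0=W\cup(X\setminus\overline W)$, a dense open set. For $g\in G$, define $f_g$ on $X_0$ to be the matrix entry $a(z,zg)$ on $U_nz$, and zero on $X\setminus\overline W$. Since $X$ is extremally disconnected, this bounded continuous function extends continuously to $X$. Only finitely many $f_g$ are non-zero. Put $\tilde a=\sum_gf_gu_g$.

By Baire's theorem, the points $\eta$ whose whole orbit lies in $X_0$ are dense in $X$. The regular representations induced from these points therefore compute the reduced norm. For such $\eta$, the sets $hZ_n$ with $\eta h\in U_n$ are pairwise disjoint. The operator representing $\tilde a$ is the direct sum of a copy of $a_n$ on each of these sets, and zero on their complement. Thus $\|\tilde a\|_r\le\|a\|$.

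On the other hand, evaluation along the orbit of $\omega$ is an equivariant $*$-homomorphism $C(X)\to\ell^\infty(G)$. It induces $\kappa\colon C(X)\rtimes G\to\ell^\infty(G)\rtimes G$. Since $\omega z\in U_nz$ for $z\in Z_n$, we have $p\kappa(\tilde a)p=a$. The norm of $\tilde a$ in $C(X)\rtimes G$ is therefore at least $\|a\|_{\max}$, which exceeds $\|\tilde a\|_r$.
\end{proof}

Kalantar and Kennedy \cite{KK} proved that $\partial_FG$ is extremally disconnected, and that $G$ is exact if and only if it acts amenably on $\partial_FG$. They also proved that the simplicity of $\cred(G)$, the simplicity of $C(\partial_FG)\rtimes_rG$, and the topological freeness of this action are all equivalent. Theorem~\ref{stonean} supplies the corresponding statement for the full crossed product.

\begin{corollary}\label{simple}
Let $G$ be a discrete group. Then $C(\partial_FG)\rtimes G$ is simple if and only if $G$ is exact and $\ca$-simple.
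\end{corollary}

\begin{proof}
If the full crossed product is simple, then it equals the reduced one and the latter is simple. So $G$ is $\ca$-simple and the action is topologically free. By Theorem~\ref{stonean} the action is amenable, and hence $G$ is exact. Conversely, exactness makes the two crossed products equal, and $\ca$-simplicity makes the reduced one simple.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNSWW} J. Brodzki, G. Niblo, J. \v{S}pakula, R. Willett and N. Wright, \textit{Uniform local amenability}, J. Noncommut. Geom. \textbf{7} (2013), 583--603.

\bibitem{BO} N. Brown and N. Ozawa, \textit{$\ca$-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics \textbf{88}, Amer. Math. Soc., 2008.

\bibitem{BEW1} A. Buss, S. Echterhoff and R. Willett, \textit{The maximal injective crossed product}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 2995--3014.

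\bibitem{BEW2} A. Buss, S. Echterhoff and R. Willett, \textit{Amenability and weak containment for actions of locally compact groups on $\ca$-algebras}, arXiv:2003.03469.

\bibitem{DT} J. Deng and G. Tian, \textit{Property A and the identification of the maximal and reduced uniform Roe algebras}, arXiv:2611.20074.

\bibitem{El} G. Elek, \textit{Uniform local amenability implies property A}, Proc. Amer. Math. Soc. \textbf{149} (2021), 2573--2577.

\bibitem{Fr} Z. Frol\'{\i}k, \textit{Maps of extremally disconnected spaces, theory of types, and applications}, in: General Topology and Its Relations to Modern Analysis and Algebra (Kanpur, 1968), Academia, Prague, 1971, 131--142.

\bibitem{FLZ} B. Fu, K. Li and J. Zhang, \textit{Quasi-locality and weak containment for Roe algebras}, arXiv:2611.21255.

\bibitem{GS} D. Gruber and A. Sisto, \textit{Infinitely presented graphical small cancellation groups are acylindrically hyperbolic}, Ann. Inst. Fourier \textbf{68} (2018), 2501--2552.

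\bibitem{KK} M. Kalantar and M. Kennedy, \textit{Boundaries of reduced $\ca$-algebras of discrete groups}, J. Reine Angew. Math. \textbf{727} (2017), 247--267.

\bibitem{LNW} F. Lehner, M. Neuhauser and W. Woess, \textit{On the spectrum of lamplighter groups and percolation clusters}, Math. Ann. \textbf{342} (2008), 69--89.

\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak, \textit{Ramanujan graphs}, Combinatorica \textbf{8} (1988), 261--277.

\bibitem{MSS} A. Marcus, D. Spielman and N. Srivastava, \textit{Interlacing families I: Bipartite Ramanujan graphs of all degrees}, Ann. of Math. \textbf{182} (2015), 307--325.

\bibitem{Mat} M. Matsumura, \textit{A characterization of amenability of group actions on $\ca$-algebras}, J. Operator Theory \textbf{72} (2014), 41--47.

\bibitem{Os} D. Osajda, \textit{Small cancellation labellings of some infinite graphs and applications}, Acta Math. \textbf{225} (2020), 159--191.

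\bibitem{PS} W. Paschke and N. Salinas, \textit{$\ca$-algebras associated with free products of groups}, Pacific J. Math. \textbf{82} (1979), 211--221.

\bibitem{WY} R. Willett and G. Yu, \textit{Higher index theory for certain expanders and Gromov monster groups, I and II}, Adv. Math. \textbf{229} (2012), 1380--1416 and 1762--1803.

\bibitem{ZD} Y. Zhao and Z. Dong, \textit{A locally reflexive and nonexact reduced group $\ca$-algebra}, arXiv:2612.04945.

\end{thebibliography}

\end{document}
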